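\documentclass[11pt]{amsart}
\usepackage[a4paper,vmargin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,mathrsfs,times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\cD{\overline{\mathbb{D}}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\core{\mathfrak{c}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{center}
{\bf\LARGE Strictly pseudoconvex domains with prescribed cores}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.5cm}

{\small
\noindent{\bf Abstract}\
The core of a domain is the set of points at which no smooth plurisubharmonic function bounded from above is strictly plurisubharmonic. Harz, Shcherbina, and Tomassini showed that every core has the local maximum property. We prove the converse for every closed set in $\C^n$, $n\ge2$, which is the zero set of a nonnegative continuous function that is smooth and strictly plurisubharmonic elsewhere. In particular, a closed complete pluripolar set is the core of a strictly pseudoconvex domain if and only if it has the local maximum property. As a consequence, a nonempty core can have a neighbourhood whose core is empty. This answers a question of the same authors.
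}

\smallskip
\noindent{\bf Keywords:} core, strictly pseudoconvex domain, local maximum set, analytic disc

\noindent{\bf MSC (2020):} Primary 32T15; Secondary 32U05, 32F10

\section{The main result}\label{sec:main}

Every bounded strictly pseudoconvex domain in $\C^n$ has a strictly plurisubharmonic defining function. For unbounded domains this fails, and Harz, Shcherbina, and Tomassini \cite{HST,HST1} identified the obstruction. The \emph{core} $\core(\Omega)$ of a domain $\Omega$ in a complex manifold consists of the points at which no smooth plurisubharmonic function on $\Omega$ that is bounded from above is strictly plurisubharmonic. They proved that a strictly pseudoconvex domain has a plurisubharmonic defining function which is strictly plurisubharmonic outside the core. (In this paper, domains are connected, and strictly pseudoconvex domains have $\mathscr C^\infty$ boundary.) We ask which sets occur as cores of such domains.

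One necessary condition is known. A closed set $E$ in a complex manifold is a \emph{local maximum set} if there is no point $p\in E$ with a plurisubharmonic function $u$ near $p$ such that $u(x)<u(p)$ for all $x\in E\setminus\{p\}$ close to $p$. By S\l odkowski \cite{Sl86}, this is equivalent to $1$-pseudoconcavity. Complex subvarieties without isolated points are the basic examples. The core of every domain is a local maximum set \cite{HST,HST1}.

The sets realised as cores in \cite{HST,HST1,HST2}, such as products of complete pluripolar sets with $\C^q$ and the Wermer type sets from \cite{HSTW}, have a much stronger property. They are unions of sets which satisfy a Liouville theorem, and this is why they lie in the core. For a general domain $\Omega$, Poletsky and Shcherbina \cite{PS} and S\l odkowski \cite{Sl19} decomposed $\core(\Omega)$ into local maximum sets on which all smooth upper bounded plurisubharmonic functions on $\Omega$ are constant. These results suggest that belonging to the core may be an intrinsic property of the set. Harz, Shcherbina, and Tomassini posed the following precise question \cite[Question 3]{HST}.

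\begin{quote}
\emph{If $\omega\subset\Omega$ are domains in $\C^n$ and $\omega$ contains $\core(\Omega)$, must $\core(\omega)$ be equal to $\core(\Omega)$?}
\end{quote}

We show that the answer is negative and that, for a large class of sets, the local maximum property is the only obstruction to being a core.

A connected complex manifold $X$ is called \emph{Liouville} if every plurisubharmonic function on $X$ that is bounded from above is constant. This holds for $\C^n$ and for every connected affine algebraic manifold. We call a continuous function $\rho:X\to[0,\infty)$ \emph{admissible} if $\rho\not\equiv0$ and $\rho$ is smooth and strictly plurisubharmonic on $\{\rho>0\}$.

\begin{theorem}\label{th:main}
Let $X$ be a Liouville Stein manifold of dimension $n\ge2$, let $\rho$ be an admissible function on $X$, and let $E$ be a nonempty local maximum set contained in $Z=\{\rho=0\}$. Then there is a strictly pseudoconvex domain $\Omega\subset X$ with the following properties.
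\begin{enumerate}[\rm (a)]
\item $E\subset\core(\Omega)\subset Z$.
\item Every continuous plurisubharmonic function $\varphi:\Omega\to\R$ that is bounded from above is constant on $E$. If $\varphi$ is smooth, then $d\varphi$ vanishes to infinite order at every point of $E$.
\end{enumerate}
If a compact set $K\subset X$ and numbers $0<a<b$ are given, we can also arrange that, for some $c\in(a,b)$, the domain $\Omega$ contains every component of $\{\rho<c\}$ which meets $E$, and $\Omega\cap K\subset\{\rho<c\}$.
\end{theorem}

No condition is imposed on the behaviour of $E$ at infinity, other than $E\subset Z$. Taking $E=Z$, we obtain a characterisation.

\begin{corollary}\label{cor:char}
Let $X$ be a Liouville Stein manifold of dimension at least $2$, and let $Z\ne\varnothing$ be the zero set of an admissible function on $X$. Then $Z$ is the core of a strictly pseudoconvex domain in $X$ if and only if $Z$ is a local maximum set. This applies to every nonempty closed complete pluripolar set. In particular, every closed complex subvariety $\varnothing\ne Z\subsetneq X$ without isolated points is the core of a strictly pseudoconvex domain.
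\end{corollary}

Indeed, by Col\c toiu \cite{Col}, a closed complete pluripolar set in a Stein manifold equals $\{u=-\infty\}$ for a plurisubharmonic function $u$ which is smooth and strictly plurisubharmonic elsewhere. Then $\rho=e^u$ is admissible. For a subvariety $\{g=0\}$, where $g:X\to\C^m$ is holomorphic, one can simply take $\rho=e^{\tau}|g|^2$ with $\tau$ smooth and strictly plurisubharmonic.

By the embedding theorem, every Stein manifold of positive dimension is therefore a core, however many bounded holomorphic functions it carries. The case of the unit disc $\D\subset\C$ settles the question stated above, even within the class of strictly pseudoconvex domains.

\begin{corollary}\label{cor:nonlocal}
For every $n\ge2$ there are strictly pseudoconvex domains $\omega\subset\Omega\subset\C^n$ such that $\core(\Omega)$ is a properly embedded disc contained in $\omega$, while $\core(\omega)=\varnothing$.
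\end{corollary}

\begin{proof}
Let $E\subset\C^2\times\{0\}\subset\C^n$ be a properly embedded disc (see Alexander \cite{Al}). Choose $g_1\in\Oscr(\C^2)$ generating its ideal, and set $g=(g_1,z_3,\ldots,z_n)$. Extend a biholomorphism $E\to\D$ to a function $f\in\Oscr(\C^n)$. The function $\rho=(1+|z|^2)|g|^2$ is admissible, and at points of $E$ the kernel of its Levi form is $TE$. Hence $\psi=\rho+|f|^2$ is strictly plurisubharmonic on $\C^n$, and $\psi<1$ on $E$.

Let $\Omega$ be given by Theorem \ref{th:main} with $a=2$, so that $\core(\Omega)=E$. Pick a regular value $c'\in(1,2)$ of $\psi$, and let $\omega$ be the component of $\{\psi<c'\}$ containing $E$. Since $\omega$ is a connected subset of $\{\rho<2\}$ meeting $E$, it lies in $\Omega$. The function $\psi$ shows that $\core(\omega)=\varnothing$.
\end{proof}

Theorem \ref{th:main} is not confined to pluripolar sets. For example, let $X\subset\C^2$ be the basin of attraction of the origin for the automorphism $(x,y)\mapsto(y/2,\,y^2+x/2)$. It is biholomorphic to $\C^2$ (see \cite{RR}), and it avoids the set $\{|y|\ge\max(|x|,2)\}$, whose points escape to infinity. Thus $Z=X\cap\{|x|\le1\}$ is the intersection of $X$ with the compact bidisc $\{|x|\le1,\ |y|\le2\}$, so it is the zero set of an admissible function (see \cite[Theorem 1.3.8]{St}). Being a union of open discs, $Z$ is a local maximum set, and Corollary \ref{cor:char} applies.

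Some hypothesis on $X$ is needed, since all cores in $X$ are empty if $X$ carries a bounded smooth strictly plurisubharmonic function. We do not obtain a description of the cores that are not zero sets of admissible functions. For local maximum sets lying in such a zero set, the theorem gives only the two inclusions in (a).

The domain $\Omega$ is obtained by adding to $\{\rho<c\}$ very thin neighbourhoods of a sequence of analytic discs. These discs follow $E$ in larger and larger compact sets and move freely outside of them. They force bounded plurisubharmonic functions to be constant on $E$. We make the discs complete pluripolar, which allows us to add them without losing strict pseudoconvexity or enlarging the core beyond $Z$.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The discs are supplied by the following theorem. It is due to Poletsky \cite{Po} for domains in $\C^n$, to L\'arusson and Sigurdsson \cite{LS} for a class of manifolds including domains in Stein manifolds, and to Rosay \cite{Ro} in general. A holomorphic map on $\cD$ is understood to be holomorphic on a neighbourhood of $\cD$, and $\sigma$ denotes normalised arc length on $b\D$.

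\begin{theorem}\label{th:poletsky}
If $G$ is a connected complex manifold and $y:G\to\R$ is bounded and upper semicontinuous, then the function
\[
 p\longmapsto\inf\Big\{\int_{b\D}y\circ f\,d\sigma:\ f:\cD\to G\ \text{holomorphic},\ f(0)=p\Big\}
\]
is plurisubharmonic on $G$.
\end{theorem}

We use it as in \cite{LS}. Suppose that $G$ is Liouville and $U\subset G$ is open and nonempty. Take $y=-1$ on $U$ and $y=0$ elsewhere. The function in the theorem is then constant, and it equals $-1$ on $U$. Hence, for every $p\in G$ and $\eta>0$ there is a holomorphic map $f:\cD\to G$ with
\begin{equation}\label{eq:disc}
 f(0)=p\quad\text{and}\quad \sigma\{\zeta\in b\D:f(\zeta)\in U\}>1-\eta .
\end{equation}

From now on, $X$ and $E$ are as in Theorem \ref{th:main}. Fix a smooth strictly plurisubharmonic exhaustion function $\tau$ on $X$. Composing the local flows of finitely many holomorphic vector fields spanning $TX$ gives a holomorphic map $\Phi$ from a neighbourhood of $X\times\{0\}$ in $X\times\C^m$ to $X$ such that $\Phi(x,0)=x$ and $\partial_t\Phi(x,0):\C^m\to T_xX$ is surjective for every $x$.

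We shall need the following standard form of the maximum principle. Let $F\subset X$ be a local maximum set with $F_r=F\cap\{\tau\le r\}\ne\varnothing$, and let $u$ be a bounded plurisubharmonic function near $F_r$. Then $F$ meets $\{\tau=r\}$ and
\begin{equation}\label{eq:max}
 \max_{F_r}u=\max_{F\cap\{\tau=r\}}u .
\end{equation}
Otherwise, for small $\epsilon>0$ the function $u+\epsilon\tau$ would attain its maximum over $F_r$ at a point $p$ with $\tau(p)<r$. Subtracting a small multiple of $|z|^2$, in coordinates $z$ centred at $p$, would give a plurisubharmonic function with a strict local maximum on $F$.

\begin{lemma}\label{lem:liouville}
For every compact set $K\subset X$ and every open set $W\supset E$ there is a Liouville domain $G$ with $E\subset G\subset W\cup(X\setminus K)$.
\end{lemma}

\begin{proof}
Choose $r$ such that $\{\tau\le r\}$ contains $K$ and meets $E$, and put $A=\{\tau>r\}$. By the maximum principle, $A$ has no relatively compact components. A connected Stein manifold of dimension at least $2$ has one end, so $A$ is connected.

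We first show that $A$ is Liouville. By taking maxima with constants, it suffices to consider a bounded plurisubharmonic function $u$ on $A$. Let $M$ be its maximum on $\{\tau=r+1\}$, and let $p$ be a point with $r<\tau(p)<r+1$. The set $\{\tau\le r\}$ is $\Oscr(X)$-convex (see \cite[Sect.\ 5.2]{Ho}), so there is $f\in\Oscr(X)$ with $f(p)=1$ and $|f|<1$ on $\{\tau\le r\}$. The hypersurface $\{f=1\}$ lies in $A$, and it is a local maximum set because $n\ge2$. By \eqref{eq:max}, $u(p)\le M$. Consequently, the function which equals $M$ on $\{\tau<r+1\}$ and $\max(u,M)$ on $A$ is well defined, bounded, and plurisubharmonic on $X$. It is therefore constant. Thus $u$ attains its maximum $M$ in $A$, and $u\equiv M$.

Let $E'=E\cap\{\tau\le r+1\}$. Choose $\delta>0$ so small that, for all $x\in E'$, the map $\Phi(x,\cdot)$ is a submersion of the ball $\{|t|<\delta\}$ into $W$, and its image lies in $A$ if $\tau(x)=r+1$. The set
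\[
 G=A\cup\{\Phi(x,t):x\in E',\ |t|<\delta\}
\]
is open and satisfies $E\subset G\subset W\cup(X\setminus K)$.

Let $u$ be a bounded plurisubharmonic function on $G$. It equals a constant $M$ on $A$. Applying \eqref{eq:max} to $u(\Phi(\cdot,t))$ on $E'$, for each fixed $t$, gives $u\le M$ on $G$. If $G$ had a component disjoint from $A$, its characteristic function would violate this inequality. Hence $G$ is connected, and the maximum principle gives $u\equiv M$.
\end{proof}

Levenberg, Martin, and Poletsky \cite{LMP} discovered that graphs of suitable lacunary series are complete pluripolar. The next lemma is a version of their example. We include a proof which gives the regularity needed below. Write $(\zeta,w)\in\C\times\C^{n-1}$ for the coordinates on $\C^n$.

\begin{lemma}\label{lem:model}
There are a continuous map $h:\cD\to\C^{n-1}$, holomorphic in $\D$, and a continuous function $L:\C^n\to[-\infty,\infty)$ such that $\{L=-\infty\}$ is the graph $T=\{(\zeta,h(\zeta)):\zeta\in\cD\}$, and $L$ is smooth and plurisubharmonic on $\C^n\setminus T$.
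\end{lemma}

\begin{proof}
Let $e=(1,0,\ldots,0)\in\C^{n-1}$, and let $\zeta^*$ denote the point of $\cD$ closest to $\zeta\in\C$. Starting with $h_0=0$, $r_0=2$, and $\delta_0=1$, we make the following choices, in this order, for $j=1,2,\ldots$.
\begin{enumerate}[\rm (i)]
\item Set $h_j(\zeta)=h_{j-1}(\zeta)+2^{-j}\min(\delta_0,\ldots,\delta_{j-1})\,\zeta^{n_j}e$, where $n_j$ is so large that $|h_j(\zeta)|\ge j$ whenever $|\zeta|\ge r_{j-1}$.
\item Choose $1<r_j<\min(r_{j-1},1+1/j)$ such that $|h_j(\zeta)-h_j(\zeta^*)|<1/j$ for $|\zeta|\le r_j$.
\item Choose $0<\kappa_j\le2^{-j}$ such that $\kappa_j\log(1+|w-h_j(\zeta)|^2)\le2^{-j}$ on the ball of radius $j$ in $\C^n$, and set $\delta_j=\exp(-1/(j\kappa_j))$.
\end{enumerate}
By (i), the maps $h_j$ converge uniformly on $\cD$ to a map $h$ satisfying $|h-h_j|\le2^{-j}\delta_j$ there. The smooth plurisubharmonic functions
\[
 \ell_j(\zeta,w)=\kappa_j\log\big(|w-h_j(\zeta)|^2+\delta_j^2\big)
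\]
satisfy $\ell_j\ge-2/j$ everywhere, $\ell_j\le2^{-j}$ on the ball of radius $j$, and $\ell_j\le2^{-j}-2/j$ on $T$. Hence $L_0=\sum_j\ell_j$ is upper semicontinuous on $\C^n$ and equals $-\infty$ on $T$.

We claim that the series converges uniformly on every compact set $Q\subset\C^n\setminus T$. By (ii), the graph of $h_j$ over $\{|\zeta|\le r_j\}$ lies within distance $2/j+2^{-j}$ of $T$. Together with (i), this gives $\gamma\in(0,1)$ and $J\ge1$ such that, for $j\ge J$ and $(\zeta,w)\in Q$,
\[
 |w-h_j(\zeta)|\ge\gamma\quad\text{unless}\quad r_j<|\zeta|<r_{j-1}.
\]
At a given point the exception occurs for at most one index $j$. For all other $j\ge J$ we have $\ell_j\ge2^{1-j}\log\gamma$. Thus $\sum_{j\ge k}|\ell_j|\le C2^{-k}+2/k$ on $Q$ for all large $k$, with $C$ independent of $k$. This proves the claim.

It follows that $L_0+|\zeta|^2+|w|^2$ is continuous and strictly plurisubharmonic on $\C^n\setminus T$, and it tends to $-\infty$ at $T$. By Richberg's approximation theorem \cite{Ri}, there is a smooth strictly plurisubharmonic function $L$ on $\C^n\setminus T$ which differs from it by less than $1$. We set $L=-\infty$ on $T$.
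\end{proof}

\begin{lemma}\label{lem:pole}
Let $G\subset X$ be open. Every holomorphic map $f:\cD\to G$ is a uniform limit of continuous maps $g:\cD\to G$, holomorphic in $\D$, with the following property. There are a continuous function $\Lambda:X\to[-\infty,0]$ with compact support in $G$ and a constant $C>0$ such that $\{\Lambda=-\infty\}=g(\cD)$, and on $X\setminus g(\cD)$ the function $\Lambda$ is smooth and satisfies $dd^c\Lambda\ge-C\,dd^c\tau$.
\end{lemma}

\begin{proof}
As $n\ge2$, general position allows us to assume that $f$ is an immersion of a disc $\D'\supset\cD$ (see \cite[Corollary 8.9.3]{Fo}). Its normal bundle is trivial. By Cartan's Theorem B there is a holomorphic family of linear maps $B(\zeta):\C^{n-1}\to\C^m$, $\zeta\in\D'$, such that the image of $\partial_t\Phi(f(\zeta),0)\circ B(\zeta)$ is complementary to $\C f'(\zeta)$. Then
\[
 \Psi(\zeta,w)=\Phi\big(f(\zeta),B(\zeta)w\big)
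\]
is a locally biholomorphic map from a neighbourhood $N\subset\C^n$ of $\cD\times\{0\}$ into $G$.

Let $h$ and $L$ be as in Lemma \ref{lem:model}. For small $\delta>0$ the graph $T_\delta$ of $\delta h$ lies in $N$, and $g(\zeta)=\Psi(\zeta,\delta h(\zeta))$ is uniformly close to $f$. Put $L_\delta(\zeta,w)=L(\zeta,w/\delta)$. Choose a smooth function $\chi:\C^n\to[0,1]$ which equals $1$ near $T_\delta$ and has compact support in $N\cap\{L_\delta<0\}$, and set $\lambda=\chi L_\delta\le0$. Off $T_\delta$ this function is smooth, and it is plurisubharmonic near $T_\delta$. Hence $dd^c\lambda\ge-C_1dd^c(\tau\circ\Psi)$ on $N\setminus T_\delta$ for some $C_1$. Define
\[
 \Lambda(x)=\sum_{y\in N,\ \Psi(y)=x}\lambda(y),\qquad x\in X .
\]
Since $\supp\lambda$ is compact and $\Psi$ is locally biholomorphic, every point of $X$ has a neighbourhood on which $\Lambda$ is a finite sum of compositions of $\lambda$ with local inverses of $\Psi$. Finitely many such neighbourhoods cover the compact set $\Psi(\supp\lambda)\subset G$, outside of which $\Lambda=0$. The stated properties follow.
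\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We choose the discs, define the domain, and then verify (a) and (b).

\smallskip
\noindent\emph{Step 1: the discs.}
Exhaust $X$ by compact sets $K_1\subset K_2\subset\cdots$, each contained in the interior of the next, with $K\subset K_1$. Lemma \ref{lem:liouville} gives Liouville domains $G_k$ with
\begin{equation}\label{eq:Gk}
 E\subset G_k\subset\{\rho<a/k\}\cup(X\setminus K_k),\qquad k=1,2,\ldots .
\end{equation}
In particular, every point of $X\setminus Z$ has a neighbourhood which meets only finitely many $G_k$.

Fix a Riemannian metric on $X$, a dense sequence $p_i$ in $E$, and a dense sequence $\xi_l$ in the unit sphere of $\C^n$. For each $i$ let $\alpha_i$ be a biholomorphism from the unit ball of $\C^n$ onto a neighbourhood of $p_i$, with $\alpha_i(0)=p_i$. For each $k$ choose $0<s_k<1/k$ so small that the finite set
\[
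 S_k=\{p_i:i\le k\}\cup\{\alpha_i(s_k\xi_l):i,l\le k\}
\]
lies in $G_k\cap\{\rho<a\}$, and put $\eta_k=s_k^{\,k}$. For $q\in S_k$ choose a connected open neighbourhood $U_{k,q}\subset G_k\cap\{\rho<a\}$ of $q$ with diameter less than $\eta_k$.

For every ordered pair $p,q\in S_k$, take a disc in $G_k$ satisfying \eqref{eq:disc} with $U=U_{k,q}$ and $\eta=\eta_k$. Approximate it by a disc $g=g_{k,p,q}$ given by Lemma \ref{lem:pole}. If the approximation is close enough, then
\begin{equation}\label{eq:g}
 g(0)\in U_{k,p}\quad\text{and}\quad\sigma\{\zeta\in b\D:g(\zeta)\in U_{k,q}\}>1-\eta_k .
\end{equation}
Let $\Gamma_k$ be the union of the images of these finitely many discs, and let $\Lambda_k$ be the sum of the associated functions from Lemma \ref{lem:pole}. Then $\Lambda_k\le0$ has compact support in $G_k$, and $\{\Lambda_k=-\infty\}=\Gamma_k$. Since $\rho$ is strictly plurisubharmonic near the compact set $\supp\Lambda_k\cap\{\rho\ge a/k\}$, there is $\epsilon_k>0$ such that
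\begin{equation}\label{eq:eps}
 \epsilon_k\,dd^c\Lambda_k\ge-2^{-k-1}dd^c\rho\quad\text{on }\{\rho\ge a/k\}\setminus\Gamma_k .
\end{equation}

\smallskip
\noindent\emph{Step 2: the domain.}
For $j\ge1$ set
\[
 v_j=\rho+\sum_{k\ge j}\epsilon_k\Lambda_k:X\to[-\infty,\infty).
\]
This function is upper semicontinuous and $v_j\le\rho$. The sum is locally finite on $X\setminus Z$, so $v_j$ is smooth near every point of $X\setminus Z$ at which it is finite. If $v_j(x)\ge a/j$, then $\rho(x)\ge a/k$ and $x\notin\Gamma_k$ for all $k\ge j$. Therefore, by \eqref{eq:eps},
\begin{equation}\label{eq:vj}
 v_j\ \text{is smooth near}\ \{v_j\ge a/j\},\quad\text{and}\quad dd^cv_j\ge\tfrac12dd^c\rho>0\ \text{on this set}.
\end{equation}

By Sard's theorem we can choose a regular value $c\in(a,b)$ of the smooth function $v_1$ on the open set $\{v_1>a\}$. The open set $\{v_1<c\}$ contains $\{\rho<c\}$ and all the sets $\Gamma_k$. Let $\Omega$ be its component containing $p_1$. At a point $x\in b\Omega$ we have $v_1(x)\ge c$. By \eqref{eq:vj}, $v_1$ is smooth and strictly plurisubharmonic near $x$, so $v_1(x)=c$ and $dv_1(x)\ne0$. Hence $\Omega$ is a strictly pseudoconvex domain.

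By \eqref{eq:g}, the disc $g_{k,p,q}$ joins $U_{k,p}$ to $U_{k,q}$ within $\{v_1<c\}$. Since $p_1\in S_k$, the domain $\Omega$ contains all the sets $\Gamma_k$ and $U_{k,q}$, and in particular all the points $p_i$. Every component of $\{\rho<c\}$ which meets $E$ contains some $p_i$, so it lies in $\Omega$. Thus $E\subset\Omega$. By \eqref{eq:Gk} we have $v_1=\rho$ on $K\cap\{\rho\ge a\}$, whence $\Omega\cap K\subset\{\rho<c\}$. This proves the last statement of the theorem.

\smallskip
\noindent\emph{Step 3: the core lies in $Z$.}
Let $\theta:\R\to[0,\infty)$ be smooth and convex, with $\theta=0$ on $(-\infty,0]$ and $\theta'>0$ on $(0,\infty)$, and put $\theta(-\infty)=0$. The function
\[
 u_j=\theta(v_j-a/j)
\]
vanishes on the open set $\{v_j<a/j\}$. By \eqref{eq:vj}, it is smooth and plurisubharmonic on all of $X$. Outside the compact set $\bigcup_{k<j}\supp\Lambda_k$ we have $v_j=v_1$, and $v_1<c$ on $\Omega$. Hence $u_j$ is bounded on $\Omega$.

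Let $x\in\Omega\setminus Z$. For large $j$ we have $\rho(x)>a/j$, and $v_j=\rho$ near $x$ by \eqref{eq:Gk}. Then $u_j$ is strictly plurisubharmonic at $x$. This shows that $\core(\Omega)\subset Z$.

\smallskip
\noindent\emph{Step 4: bounded functions along $E$.}
Let $\varphi:\Omega\to\R$ be continuous, plurisubharmonic, and bounded from above. After subtracting a constant, we may assume that $\varphi\le0$. Let $p,q\in S_k$. The disc $g=g_{k,p,q}$ lies in $\Omega$, so the submean value inequality and \eqref{eq:g} give
\[
 \varphi(g(0))\le\int_{b\D}\varphi\circ g\,d\sigma\le(1-\eta_k)\sup_{U_{k,q}}\varphi\le\sup_{U_{k,q}}\varphi+\eta_k|\varphi(q)|.
\]
Writing $\osc(\varphi,U)$ for the oscillation of $\varphi$ on $U$, we obtain
\begin{equation}\label{eq:compare}
 \varphi(p)-\varphi(q)\le\osc(\varphi,U_{k,p})+\osc(\varphi,U_{k,q})+\eta_k|\varphi(q)|,\qquad p,q\in S_k .
\end{equation}
Take $p=p_i$ and $q=p_{i'}$, and let $k\to\infty$. This gives $\varphi(p_i)\le\varphi(p_{i'})$ for all $i$ and $i'$. By continuity, $\varphi$ is constant on $E$.

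Suppose now that $\varphi$ is smooth, and fix $i$ and $l$. Apply \eqref{eq:compare}, in both orders, to the points $p_i$ and $\alpha_i(s_k\xi_l)$. Since $\varphi$ is Lipschitz near $p_i$, there is a constant $C$ such that
\[
 |\varphi(\alpha_i(s_k\xi_l))-\varphi(p_i)|\le C\eta_k=Cs_k^{\,k}\quad\text{for all large }k .
\]
As $s_k\to0$, the Taylor series at $0$ of the function $s\mapsto\varphi(\alpha_i(s\xi_l))-\varphi(p_i)$ of a real variable has no nonzero term. The vectors $\xi_l$ are dense in the sphere, so all derivatives of $\varphi\circ\alpha_i$ of positive order vanish at $0$. The points $p_i$ are dense in $E$, so $d\varphi$ vanishes to infinite order along $E$. This proves (b).

In particular, the Levi form of every smooth plurisubharmonic function on $\Omega$ that is bounded from above vanishes on $E$. Hence $E\subset\core(\Omega)$, which together with Step 3 proves (a).
\end{proof}

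\begin{thebibliography}{99}

\bibitem{Al}
H.~Alexander, Explicit imbedding of the (punctured) disc into $\C^2$, \emph{Comment. Math. Helv.} 52 (1977), 539--544.

\bibitem{Col}
M.~Col\c toiu, Complete locally pluripolar sets, \emph{J. Reine Angew. Math.} 412 (1990), 108--112.

\bibitem{Fo}
F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, Cham, 2017.

\bibitem{HSTW}
T.~Harz, N.~Shcherbina, and G.~Tomassini, Wermer type sets and extension of CR functions, \emph{Indiana Univ. Math. J.} 61 (2012), 431--459.

\bibitem{HST}
T.~Harz, N.~Shcherbina, and G.~Tomassini, On defining functions for unbounded pseudoconvex domains, arXiv:1405.2250.

\bibitem{HST1}
T.~Harz, N.~Shcherbina, and G.~Tomassini, On defining functions and cores for unbounded domains I, \emph{Math. Z.} 286 (2017), 987--1002.

\bibitem{HST2}
T.~Harz, N.~Shcherbina, and G.~Tomassini, On defining functions and cores for unbounded domains II, \emph{J. Geom. Anal.} 30 (2020), 2293--2325.

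\bibitem{Ho}
L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{LS}
F.~L\'arusson and R.~Sigurdsson, Plurisubharmonic functions and analytic discs on manifolds, \emph{J. Reine Angew. Math.} 501 (1998), 1--39.

\bibitem{LMP}
N.~Levenberg, G.~Martin, and E.~A.~Poletsky, Analytic disks and pluripolar sets, \emph{Indiana Univ. Math. J.} 41 (1992), 515--532.

\bibitem{Po}
E.~A.~Poletsky, Holomorphic currents, \emph{Indiana Univ. Math. J.} 42 (1993), 85--144.

\bibitem{PS}
E.~A.~Poletsky and N.~Shcherbina, Plurisubharmonically separable complex manifolds, \emph{Proc. Amer. Math. Soc.} 147 (2019), 2413--2424.

\bibitem{Ri}
R.~Richberg, Stetige streng pseudokonvexe Funktionen, \emph{Math. Ann.} 175 (1968), 257--286.

\bibitem{Ro}
J.-P.~Rosay, Poletsky theory of disks on holomorphic manifolds, \emph{Indiana Univ. Math. J.} 52 (2003), 157--169.

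\bibitem{RR}
J.-P.~Rosay and W.~Rudin, Holomorphic maps from $\C^n$ to $\C^n$, \emph{Trans. Amer. Math. Soc.} 310 (1988), 47--86.

\bibitem{Sl86}
Z.~S\l odkowski, Local maximum property and $q$-plurisubharmonic functions in uniform algebras, \emph{J. Math. Anal. Appl.} 115 (1986), 105--130.

\bibitem{Sl19}
Z.~S\l odkowski, Pseudoconcave decompositions in complex manifolds, in \emph{Advances in complex geometry}, Contemp. Math. 735, Amer. Math. Soc., 2019, 239--259.

\bibitem{St}
E.~L.~Stout, \emph{Polynomial convexity}, Birkh\"auser, Boston, 2007.

\end{thebibliography}

\end{document}
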